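# Infinitely Many Coexisting Stable Pulses in a Model for Binary-Mixture Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riecke and Rappel found numerically that a Ginzburg-Landau equation coupled to a concentration mode can support two stable pulses of different lengths. We prove that the same equations, with the physical sign of the coupling, can support infinitely many at a single set of coefficients. Each pulse has one plateau, drifts forward, and is nonlinearly stable. The cause is a resonance between the decay lengths of the concentration and of the wave number, at which arbitrarily weak dispersion makes the interaction of the fronts oscillatory. Any prescribed finite number of stable pulses is exceeded on an open set of coefficients.

---

A binary mixture heated from below can convect in the form of traveling waves. Below threshold these waves may confine themselves to a 'pulse' that drifts slowly through otherwise motionless fluid [1]. A basic question about such states is how many of them can be stable under the same conditions.

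In experiments, Kolodner found a short stable pulse together with a longer unstable one [2]. Simulations of the hydrodynamic equations by Barten *et al.* gave two stable pulses, both drifting forward [3]. Riecke and Rappel [4] reproduced both situations numerically in the extended Ginzburg-Landau equations of [5], and attributed them to a competition between dispersion and a concentration mode. In this Letter we show that in those equations the two mechanisms can also resonate, and that the number of stable pulses is then unbounded.

Earlier theory treated the two mechanisms mostly in isolation. Dispersion stabilizes pulses of the complex Ginzburg-Landau equation [6,7], and for weak dispersion this has been proved [8]. Without dispersion, the concentration mode makes two fronts repel if they drift backward and attract if they drift forward [9]. Later work on the extended equations found hysteresis between fast and slow pulses, chaotic pulses, and further localized waves [10,11]. Fronts and long pulses have also been computed in the full hydrodynamic problem [12]. To our knowledge, no more than two coexisting stable single pulses have been reported for the extended equations, and no such coexistence has been proved.

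It is well known that oscillatory tails can lock fronts at a sequence of distances, which leads to 'collapsed snaking' [13]. For traveling pulses, snaking does not by itself imply stability [14]. What is new here is a mechanism that creates such tails from two monotonic ones, and a proof that it yields stable pulses without any unverified hypothesis on the fronts.

The equations for the wave amplitude $A$ and the real concentration mode $C$ are

$$\partial_TA+s\,\partial_XA=d\,\partial_X^2A+(a+fC)A+c|A|^2A+p|A|^4A,\tag{1}$$

$$\partial_TC=\delta\,\partial_X^2C-\alpha C+h_2\,\partial_X|A|^2 .\tag{2}$$

As in the computations of [4], only $c=c_r+ic_i$ is complex, and $s,d,c_r,-p,\delta,\alpha$ and $h_2f$ are positive. The control parameter $a$ measures the Rayleigh number. For a pulse of length $L$ and velocity $v$, Riecke and Rappel conjectured that the interactions add,

$$\partial_TL=k_0(a-a^e)-k_1e^{-L/\xi}+\frac{k_2}{L}-\frac{k_3}{v}e^{-\alpha L/|v|}.\tag{3}$$

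This law has finitely many equilibria, two of which correspond to the stable pulses of [4].

We measure $|A|^2$ in units of $u_0=3c_r/(4|p|)$, time in units of $\tau_0=16|p|/(3c_r^2)$, length in units of $\xi_0=(d\tau_0)^{1/2}$, and $C$ in units of $h_2u_0\tau_0/\xi_0$. The rescaled $a,s,\delta,\alpha$ keep their names. In the frame $x=X-vT$, after removing a factor $e^{i\omega T}$ from $A$,

$$\partial_TA=A''+wA'+\left[a-i\omega+\epsilon C+(4+i\eta)|A|^2-3|A|^4\right]A,\tag{4}$$

$$\partial_TC=\delta C''+vC'-\alpha C+(|A|^2)' .\tag{5}$$

Here $w=v-s$, the coupling is $\epsilon=h_2fu_0\tau_0^2/\xi_0>0$, and the dispersion is $\eta=4c_i/c_r$.

A pulse is a steady solution that decays as $|x|\to\infty$. We call it *stable* if every solution starting close to it in $H^1(\mathbb R)$ converges exponentially to a shifted and phase-rotated copy of it. Define

$$K_0(x)=\frac{\min(1,e^{-sx/\delta})}{s},\qquad \rho_0=\frac{\epsilon}{2}\iint \operatorname{sech}^2x\;K_0(x-\tilde x)\operatorname{sech}^2\tilde x\;dx\,d\tilde x .\tag{6}$$

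Note that $\epsilon<s\rho_0<2\epsilon$.

**Theorem.** *Fix any $s,\delta>0$ and a sufficiently small $\epsilon>0$. For every sufficiently small $\eta\ne0$ there is an $\alpha$ in $J=[0.99s\rho_0,\,1.01s\rho_0]$ for which the following hold.*

*(a) There is a smooth branch of pulses with $v>0$, parametrized by $L\ge L_0$. The set where $|A|^2>1/2$ is a single interval of length $L+\mathrm{const}+o(1)$. Along the branch*

$$a(L)=a_*+Be^{-\rho L}\sin\sigma(L-L_*)+O(e^{-1.1\rho L}),\qquad B,\rho,\sigma>0,\tag{7}$$

*and the derivative of the remainder obeys the same bound.*

*(b) The pulse is stable if $da/dL>0$. It has exactly one unstable eigenvalue if $da/dL<0$.*

*(c) At $a=a_*$ infinitely many stable pulses coexist, with $L_{n+1}-L_n\to2\pi/\sigma$. For $a$ near $a_*$ there are at least $(\sigma/2\pi\rho)\ln(1/|a-a_*|)-O(1)$ stable pulses.*

*(d) Statements (a)–(c) persist, with perturbed constants, under all sufficiently small changes of the coefficients. These include changes of $\alpha$ and imaginary parts of $d$, $p$ and $f$.*

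Thus, within an open set of the other coefficients, only the Rayleigh number has to be tuned. No law of the form (3) can describe this branch.

The mechanism is as follows. The pulse drifts more slowly than the group velocity. In its frame, concentration is therefore carried to the left and wave-number perturbations to the right. The right front leaves two tails on the plateau. The concentration decays at the spatial rate $\alpha/v$, and the wave number, which diffuses against the flow, relaxes at the rate $s-v$. The tails are coupled through the amplitude, which responds to both, shifts the frequency, and drives $C$. When the two rates agree, this coupling splits them into a complex pair $\rho\pm i\sigma$.

The proof first constructs the two fronts without dispersion and determines their spectra. It then continues them to $\eta\neq0$ and establishes the resonance. Finally it joins them into pulses and determines their stability. All estimates are uniform in $\alpha\in J$.

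We begin with the fronts for $\eta=\omega=0$, where $A=R$ is real. The bounded steady solution of (5) is $C=K'*R^2$, with the Green's function [10]

$$K(x)=\frac{\min(e^{\mu_+x},e^{\mu_-x})}{D},\qquad \mu_\pm=\frac{-v\pm D}{2\delta},\qquad D=\sqrt{v^2+4\alpha\delta}.\tag{8}$$

Although $\mu_+\approx\alpha/s$ is small, $\|K'\|_1=2/D$ stays bounded. So does $\|\partial_vK'\|_1$, because $\partial_v\mu_\pm=\mp\mu_\pm/D$. We seek a left front $R_1$ and a right front $R_2$ with common values of $w$ and $a$,

$$R_j''+wR_j'+\left(a+\epsilon K'*R_j^2+4R_j^2-3R_j^4\right)R_j=0,\qquad j=1,2.\tag{9}$$

For $\epsilon=w=0$ and $a=-1$ these are $S_1=(1+e^{-2x})^{-1/2}$ and $S_2(x)=S_1(-x)$. They satisfy $\int S_j'^2=1/4$ and $\int S_jS_j'=\pm1/2$, with the upper sign for $j=1$. Since $S_j'$ has no zeros, the operator $\mathcal H_j=\partial_x^2-1+12S_j^2-15S_j^4$ has kernel spanned by $S_j'$ and is negative definite on its orthogonal complement.

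Let $\mathcal X$ be the Banach algebra with norm $\|r\|_\infty+\|r'\|_1$. Write $R_j=S_j+r_j$ with $r_j,r_j',r_j''\in\mathcal X$ and $r_j\perp S_j'$. The linearization of (9) at $\epsilon=0$ is

$$(r_1,r_2,\dot w,\dot a)\mapsto\left(\mathcal H_jr_j+\dot wS_j'+\dot aS_j\right)_{j=1,2}.$$

This is an isomorphism onto $\mathcal X\times\mathcal X$. Indeed, the projections $\dot w/4\pm\dot a/2$ onto $S_j'$ determine $\dot w$ and $\dot a$. On the complement, the Green's function of $\mathcal H_j$ decays exponentially and is thus bounded on $L^\infty$ and $L^1$. Applying the $L^1$ bound to the differentiated equation controls the derivatives.

The coupling term in (9) is $O(\epsilon)$ together with its first derivatives in $R_j$ and $v$. The contraction principle therefore gives a solution with $r_j=O(\epsilon)$, continuous in $\alpha$, at which the linearization remains invertible. Projecting (9) onto $S_j'$ and using $K\to K_0$ gives $w/4\pm(a+1)/2+\rho_0/4=o(\epsilon)$. Hence

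$$w=-\rho_0\,(1+o(1))<0,\qquad v=s+w>0,\qquad a=-1+o(\epsilon).\tag{10}$$

Each front connects $R=0$ with a plateau $R^2=u_P\approx1$, and $C_j=K'*R_j^2$ vanishes at both ends. The maximum principle, applied on the half-line where $R_j$ is small, shows that $R_j>0$ and that $R_j=O(e^{-|x|/2})$ there, uniformly in $\epsilon$.

Next we determine the spectra of these fronts. For perturbations $r+ih$ of $A$ and $g$ of $C$, the linearization splits into

$$\begin{aligned}\mathcal A_j(r,g)&=\left(r''+wr'+V_jr+\epsilon R_jg,\ \ \delta g''+vg'-\alpha g+2(R_jr)'\right),\\ \mathcal B_jh&=h''+wh'+(a+\epsilon C_j+4R_j^2-3R_j^4)h,\end{aligned}\tag{11}$$

where $V_j=a+\epsilon C_j+12R_j^2-15R_j^4$. For such operators, $\mathcal A_j-\lambda$ is Fredholm of index zero when $\lambda$ lies to the right of the spectra of the two asymptotic states [15].

The state $R=0$ is strictly stable. On the plateau, with $m^2=4u_P(3u_P-2)\approx4$, the dispersion relation of $\mathcal A_j$ is

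$$(\lambda+k^2-iwk+m^2)(\lambda+\alpha+\delta k^2-ivk)=2i\epsilon u_Pk .$$

It has no solution with $\operatorname{Re}\lambda\ge0$, since the left side then has modulus at least $m^2(\alpha+\delta k^2)$, while $\epsilon\ll\sqrt{\alpha\delta}$.

To locate the eigenvalues, suppose that $(r,g)\in H^2$ and $\tau\in\mathbb C$ satisfy

$$(\mathcal A_j-\lambda)(r,g)=\tau\,(R_j',C_j'),\qquad r\perp S_j',\qquad\operatorname{Re}\lambda\ge0 .\tag{12}$$

Let $K_\lambda$ be the Green's function with $\alpha+\lambda$ in place of $\alpha$. Then $g=2K_\lambda'*(R_jr)-\tau K_\lambda*C_j'$. The Fourier multiplier of $K_\lambda'$ is bounded by $(4\alpha\delta)^{-1/2}$. Moreover $|K_\lambda|\le K$, $\|K\|_2=O(\alpha^{-1/2})$ and $\|C_j'\|_1=O(1)$. Thus $\epsilon\|g\|_2=O(\sqrt\epsilon)(\|r\|_2+|\tau|)$, and the first component of (12) gives

$$\|(\mathcal H_j-\lambda)r-\tau S_j'\|_2=O(\sqrt\epsilon)\left(\|r\|_{H^1}+|\tau|\right).$$

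Pairing with $S_j'$ yields $|\tau|=O(\sqrt\epsilon)\|r\|_{H^1}$. Pairing with $r$ and taking the real part then yields $\|r\|_{H^1}^2=O(\sqrt\epsilon)\|r\|_{H^1}^2$. So $r$, $\tau$ and $g$ vanish.

Any eigenfunction, or generalized eigenfunction at zero, reduces to (12) after subtraction of a multiple of the translation mode $(R_j',C_j')$. The spectrum of $\mathcal A_j$ in $\operatorname{Re}\lambda\ge0$ is therefore an algebraically simple eigenvalue at zero.

The adjoint null vector satisfies $g_j^*=\epsilon\check K*(R_jr_j^*)$, where $\check K(x)=K(-x)$, and

$$r_j^{*\prime\prime}-wr_j^{*\prime}+V_jr_j^*=2R_jg_j^{*\prime}.$$

It follows that $\|\mathcal H_jr_j^*\|_1=O(\epsilon)\|r_j^*\|_{W^{1,1}}$. After normalization,

$$r_j^*=S_j'+O(\epsilon)\ \text{ in }W^{2,1},\qquad g_j^*/\epsilon=\check K*(S_jS_j')+O(\epsilon)\ \text{ in }W^{1,\infty}.\tag{13}$$

The phase is neutral on the plateau, so we use an exponential weight, as Sandstede and Scheel did in gluing fronts [16]. For any operator write $\mathcal B^\nu=e^{-\nu x}\mathcal Be^{\nu x}$, with $0<\nu<|w|$. The essential spectrum of $\mathcal B_j^\nu$ lies in $\operatorname{Re}\lambda\le\nu^2+w\nu<0$.

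For $\operatorname{Re}\lambda\ge0$, the spatial exponents $-w/2\pm(w^2/4+\lambda)^{1/2}$ on the plateau lie on opposite sides of $\operatorname{Re}\mu=\nu$. An eigenfunction $e^{-\nu x}h$ thus gives a square-integrable eigenfunction $e^{wx/2}h$ of the self-adjoint Schrödinger operator $e^{wx/2}\mathcal B_je^{-wx/2}$. This operator annihilates the positive function $e^{wx/2}R_j$, so $\lambda=0$ and $h\propto R_j$. Since $w<0$, that function is square integrable only for $j=1$. The eigenvalue is then algebraically simple, because the adjoint null function of $\mathcal B_1$ is $e^{wx}R_1>0$.

For $\nu$ small enough, $\mathcal A_j^\nu$ is a small perturbation of $\mathcal A_j$ that retains the translation mode. We conclude that there is a $\gamma>0$ with the following property.

*In $\operatorname{Re}\lambda\ge-2\gamma$, the weighted spectrum of each front consists of zero alone. Its multiplicity is two for the left front and one for the right front.*

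We take $\nu$ and $\gamma$ so small that also $\delta\nu^2+v\nu<\alpha/2$ and $\gamma<\alpha/2$, and that $\mathcal A_j$ has no nonzero spectrum in this half-plane.

We now restore the dispersion. In the variables $R=|A|$ and $z=\kappa+iq=A'/A$ [17], steady solutions obey

$$\begin{aligned}R'&=\kappa R,\qquad \delta C''=-vC'+\alpha C-2\kappa R^2,\\ z'&=-z^2-wz-a+i\omega-\epsilon C-(4+i\eta)R^2+3R^4 .\end{aligned}\tag{14}$$

We write this as $y'=G(y,\vartheta)$, with $y=(R,\kappa,q,C,C')\in\mathbb R^5$ and $\vartheta=(v,\omega,a)$.

The conductive state appears as two hyperbolic fixed points $E_\pm$ with $R=C=0$ and $z\approx\pm1$. The manifolds $W^u(E_+)$ and $W^s(E_-)$ are two-dimensional. The plateau is a fixed point $P$ with $\kappa=C=0$, $R^2=u_P$, $q=q_P$ and $\omega=wq_P+\eta u_P$.

Consider a mode $e^{\mu x}$ at $P$ with relative amplitude change $\hat r$. Its components satisfy

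$$(\mu^2+w\mu-m^2)\hat r=2q_P\hat q-\epsilon\hat C,\qquad(\mu+w)\hat q=-2(q_P\mu+\eta u_P)\hat r,$$

$$(\delta\mu^2+v\mu-\alpha)\hat C=-2u_P\mu\hat r .$$

The eigenvalues of $M=G_y(P)$ are therefore the roots of

$$\begin{gathered}(\mu+w)Q(\mu)+4q_P(q_P\mu+\eta u_P)(\delta\mu^2+v\mu-\alpha)=0,\\ Q(\mu)=(\mu^2+w\mu-m^2)(\delta\mu^2+v\mu-\alpha)-2\epsilon u_P\mu .\end{gathered}\tag{15}$$

For $\eta=q_P=0$, three roots are close to $2$, $-2$ and $-s/\delta$. The two *slow* roots are $-w$ and a simple root $\mu_c=(\alpha/s)(1+O(\epsilon))$ of $Q$, at which $dQ/d\mu=-4s+O(\epsilon)$. By (10) both slow roots lie in $(0.98\rho_0,1.02\rho_0)$, and $\mu_c+w$ has opposite signs at the two ends of $J$. We set

$$\rho_1=0.95\rho_0,\qquad\beta=\tfrac12\min(2,s/\delta)>2\rho_1 .$$

Then $M$ has three eigenvalues with $\operatorname{Re}\mu>\rho_1$ and two with $\operatorname{Re}\mu<-\beta$.

The fronts are orbits $y_1$ from $E_+$ to $P$ and $y_2$ from $P$ to $E_-$. Near $P$ choose coordinates $(y^s,y^u)\in\mathbb R^2\times\mathbb R^3$, smooth in the parameters, in which the stable and unstable manifolds are $y^u=0$ and $y^s=0$. Take sections $\Sigma_j$ transverse to $y_j$ and close to $P$.

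The manifolds $W^u(E_+)$ and $W^s(E_-)$ meet these sections in curves $Y_1(\zeta_1,\vartheta)$ and $Y_2(\zeta_2,\vartheta)$. A pair of fronts is then a zero of

$$H(\zeta)=(Y_1^u,Y_2^s)\in\mathbb R^5,\qquad\zeta=(\zeta_1,\zeta_2,\vartheta)\in\mathbb R^5 .$$

We claim that $H_\zeta$ is invertible at $\eta=0$. A null vector gives solutions of $\dot y_j'=G_y\dot y_j+G_\vartheta\dot\vartheta$ along both fronts. They converge exponentially at both ends and are tangent to $\Sigma_j$ at the crossing. The equation for $q$ in (14) can be written as

$$(R^2e^{wx}q)'=R^2e^{wx}(\omega-\eta R^2).\tag{16}$$

Its variation is $(R_j^2e^{wx}\dot q_j)'=\dot\omega R_j^2e^{wx}$. Integration along $y_1$ gives $\dot\omega=0$, and integration from $+\infty$ then gives $\dot q_1=\dot q_2=0$. Up to translations, the remaining components solve the linearization of (9), which is invertible. Hence $\dot\vartheta=0$ and $\dot y_j\propto y_j'$, and transversality gives $\dot y_j=0$. This proves the claim.

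The pair of fronts thus persists for $\alpha\in J$ and $|\eta|\le\eta_0$, at a point $\zeta_*$ with parameters $\vartheta_*=(v_*,\omega_*,a_*)$. It depends continuously on $(\alpha,\eta)$, uniformly in $x$. We decrease $\eta_0$ below as needed.

By the same argument, the tangent spaces of the intersecting manifolds have only $y_j'$ in common. The adjoint equation $\psi'=-G_y^{\mathsf T}\psi$ therefore has $5-(2+2-1)=2$ independent bounded solutions along $y_1$, and $5-(3+2-1)=1$ along $y_2$. The three functionals $\dot\vartheta\mapsto\int\psi\cdot G_\vartheta\dot\vartheta\,dx$ are independent, since by the Fredholm alternative [18] a common null vector would give a null vector of $H_\zeta$. So there is a unique pair $\psi_1,\psi_2$, continuous in $(\alpha,\eta)$, with

$$\sum_{j=1,2}\int\psi_j\cdot G_\vartheta(y_j,\vartheta_*)\,\dot\vartheta\,dx=\dot a\qquad\text{for all }\dot\vartheta .\tag{17}$$

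At $\eta=0$ the $q$-component of $\psi_j$ is a multiple of $R_j^2e^{wx}$. It vanishes for $j=2$ by boundedness, and then for $j=1$ by the $\dot\omega$-part of (17). Hence $\psi_j$ is a multiple of the solution whose $\kappa$- and $C'$-components are $R_jr_j^*$ and $\delta g_j^*$. Furthermore $\psi_1\neq0$. Otherwise (17) would require $\int(r_2^*R_2'+g_2^*C_2')=0$, whereas this integral is $1/4+O(\epsilon)$.

The interaction is carried by the tails of $y_2$ and $\psi_1$ on the plateau. Variation of constants gives

$$y_2(-x)-P=e^{-Mx}b+O(e^{-2\rho_1x}),\qquad\psi_1(x)=e^{-M^{\mathsf T}x}b^*+O(e^{-2\rho_1x})\tag{18}$$

as $x\to+\infty$, with $b$ and $b^*$ in the slow eigenplanes of $M$ and $M^{\mathsf T}$. Since $2\rho_1>1.02\rho_0$, the integrals defining $b$ and $b^*$ converge uniformly, and both vectors are continuous in $(\alpha,\eta)$. We must show that they are nonzero, and it suffices to do so at $\eta=0$.

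For this, write $\mathcal A_j(r,g)=0$, and the adjoint equations for $(r^*,g^*/\epsilon)$, as first-order systems for a vector $W$. On the plateau side, beyond a distance from the front that is independent of $\epsilon$, they are uniformly close to constant systems with real exponents of modulus $0$, $2$ or $s/\delta$. Exponential dichotomies persist, with uniform constants, under uniformly small perturbations [18]. Applied to $e^{\beta|x|}W$, this has the following consequence.

*A solution that is $O(e^{-\beta|x|})$ on the plateau side satisfies $|W(x)|\le\mathrm{const}\,e^{-\beta|x|}\sup|W|$ there, with a constant independent of $\epsilon$.*

Suppose that $b=0$. Then $y_2'$ decays faster than both slow modes, and hence with the exponent near $2$. The uniform bound gives $|C_2(x)|\le\mathrm{const}\,e^{-\beta|x|}$ for $x<0$. This is impossible for small $\epsilon$, because $C_2\to K_0*(S_2^2)'$ pointwise, and this limit tends to $-1/s$ as $x\to-\infty$.

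In the same way, $b^*=0$ would give $|g_1^*/\epsilon|\le\mathrm{const}\,e^{-\beta x}$ for $x>0$. This contradicts (13), since $\check K_0*(S_1S_1')\to1/(2s)$ as $x\to+\infty$. Thus $b,b^*\ne0$.

We can now establish the resonance. Integrating (16) along the left front and using $\omega=wq_P+\eta u_P$ gives the selected wave number,

$$q_P=\eta\,\frac{\int R_1^2(u_P-R_1^2)\,e^{wx}dx}{|w|\int R_1^2\,e^{wx}dx}=\frac\eta2\,(1+o(1)).\tag{19}$$

Here $\eta\to0$ first and then $\epsilon\to0$. To justify the limit, note that $y_1$ approaches $P$ along the stable manifold, so the uniform bound applies to $(R_1',C_1')$. By dominated convergence the numerator tends to $\int S_1^2(1-S_1^2)=1/2$, and the denominator tends to $1$. In particular $\eta q_P>0$ for either sign of $\eta$.

For small $\eta$ the continuous function $\mu_c+w$ still changes sign on $J$. We choose $\alpha$ so that it vanishes. Then $Q(\mu_c)=0$ implies $\delta\mu_c^2+v\mu_c-\alpha=-2\epsilon u_P\mu_c/m^2$. The first term of (15) has a double zero at $\mu_c$, and the second is $O(\eta^2)$. At fixed $\epsilon$, both slow roots therefore satisfy

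$$(\mu-\mu_c)^2=-\frac{8\epsilon u_P\mu_c\;q_P(q_P\mu_c+\eta u_P)}{m^2\,|dQ/d\mu(\mu_c)|}\,\bigl(1+O(\eta)\bigr).\tag{20}$$

The prefactor is negative because $\epsilon>0$ and $\eta q_P>0$. The slow roots are thus a complex pair $\rho\pm i\sigma$. To leading order,

$$\rho\simeq\frac{\alpha}{s},\qquad\sigma\simeq\frac{|\eta|\sqrt{\epsilon\alpha}}{2s}.$$

We turn to the construction of the pulses. From here on $\epsilon$ is fixed, and $x$ is shifted so that $y_j(0)\in\Sigma_j$. We allow all $\alpha\in J$ and $|\eta|\le\eta_0$, and use the resonance only to obtain (7).

We need the following result of Shilnikov and Deng [19]. In the coordinates chosen near $P$, prescribe sufficiently small values of $y^s(0)$ and $y^u(L)$. For every $L>0$ there is then a unique solution that stays near $P$ on $[0,L]$, and

$$y^s(x)=O(e^{-\beta x}),\qquad y^u(x)=O(e^{-\rho_1(L-x)}).\tag{21}$$

The solution is smooth in $x$, $L$, the data and the parameters. Its derivatives up to second order obey the same bounds.

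Take the data $Y_1^s$ and $Y_2^u$, and let $Z(L,\zeta)=(y^u(0),y^s(L))$. The solution extends to a pulse if

$$H(\zeta)=Z(L,\zeta).\tag{22}$$

Since $H_\zeta$ is invertible and $Z=O(e^{-\rho_1L})$ in $C^2$, there is a unique solution $\zeta(L)$ near $\zeta_*$ for $L\ge L_0$. The difference $\zeta(L)-\zeta_*$ and its first two derivatives are $O(e^{-\rho_1L})$. The pulse orbit $y$ satisfies

$$\begin{aligned}y(x)-y_1(x)&=O\big(e^{-\rho_1(L-\max(x,0))}\big),&&x\le L,\\ y(x)-y_2(x-L)&=O\big(e^{-\beta x}+e^{-\rho_1L}\big),&&x\ge0 .\end{aligned}\tag{23}$$

Outside $[0,L]$ this follows from the smoothness of the invariant manifolds. Inside, $y^s-y_1^s$ solves an exponentially stable linear equation with forcing $O(|y^u|+|\vartheta-\vartheta_*|)$. Likewise $y^u-y_2^u(\cdot-L)$ solves a backward stable one with forcing $O(|y^s|+|\vartheta-\vartheta_*|)$. Together with (21) this gives (23), and hence the shape stated in (a).

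To compute $a(L)$ we use the identity

$$\left[\psi_1\cdot(y-y_1)\right]'=\psi_1\cdot G_\vartheta\,(\vartheta-\vartheta_*)+|\psi_1|\,O\!\left(|y-y_1|^2+|\vartheta-\vartheta_*|^2\right).$$

Integrate it over $x\le L/2$. By (18) and (23), the quadratic terms contribute $O(e^{-3\rho_1L/2})$. Extending the integral of the linear term to the whole line causes an error of the same order.

Integrate the corresponding identity for the right front over $x\ge L/2$. Since $\psi_2$ decays at least at the rate $\beta$ on the plateau side, its boundary term and all its errors are $O(e^{-2\rho_1L})$.

Add the two results and use (17). By (23), $(y-y_1)(L/2)=y_2(-L/2)-P+O(e^{-\rho_1L})$. With (18) we obtain

$$a(L)-a_*=b^*\cdot e^{-ML}b+O(e^{-3\rho_1L/2}).\tag{24}$$

The second derivative of the remainder is $O(e^{-\rho_1L})$. Landau's inequality $\|E'\|_\infty^2\le4\|E\|_\infty\|E''\|_\infty$ on $[L,\infty)$ then bounds its first derivative by $O(e^{-5\rho_1L/4})$.

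At resonance, $5\rho_1/4>1.1\rho$, and the leading term of (24) has the form given in (7). Its amplitude $B$ is not zero. Indeed, $M$ has no real eigenvector in the slow plane, so $b$ and $Mb$ span that plane, and $b^*\neq0$ cannot be orthogonal to both. This proves (a).

It remains to determine the stability of the pulses. Write (4),(5) as $\partial_TU=F(U,\vartheta)$ with $U=(A,C)$, and let $\mathcal L=F_U$ at the pulse. Its kernel contains the two-dimensional space

$$N=\operatorname{span}\{U',(iA,0)\}=\operatorname{span}\{F_v,F_\omega\}.$$

We first show that there is only one further critical eigenvalue.

After the phase factor $A/|A|$ is removed from the perturbation, the coefficients of $\mathcal L$ are smooth functions of $(y,\vartheta)$. Let $\mathcal L_1$ and $\mathcal L_2$ be the corresponding operators for $y_1$ and $y_2(\cdot-L)$. For small $\eta$, the operators $\mathcal L_1^\nu$ and $\mathcal L_2^\nu$ still have total multiplicities two and one in $\operatorname{Re}\lambda>-\gamma$, and no spectrum on $\operatorname{Re}\lambda=-\gamma$.

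By the choice of $\nu$ and $\gamma$, the conductive state has no spatial exponent in $0\le\operatorname{Re}\mu\le\nu$ when $\operatorname{Re}\lambda\ge-\gamma$. In this half-plane, $\lambda-\mathcal L$ and $\lambda-\mathcal L^\nu$ are therefore Fredholm of index zero, and $\mathcal L$ and $\mathcal L^\nu$ have the same eigenvalues and multiplicities. An energy estimate confines these eigenvalues to a bounded region independent of $L$.

Choose smooth cutoffs with $\chi_1^2+\chi_2^2=1$ and derivatives $O(1/L)$, such that $\chi_1=1$ for $x\le L/3$ and $\chi_2=1$ for $x\ge2L/3$. On a fixed contour bounding that region,

$$(\lambda-\mathcal L^\nu)\sum_j\chi_j(\lambda-\mathcal L_j^\nu)^{-1}\chi_j=1+O(1/L)$$

in the operator norm on $L^2$. This holds because the commutators with $\chi_j$ have coefficients $O(1/L)$, and because $\mathcal L-\mathcal L_j$ is exponentially small on the support of $\chi_j$ by (23).

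Since the index is zero, the sum approximates the resolvent. Integrating around the contour, and using the exponential decay of the eigenfunctions and their adjoints, we obtain for the spectral projections

$$\Pi=\Pi_1+\Pi_2+O(1/L),\qquad\Pi_1\Pi_2,\ \Pi_2\Pi_1=O(1/L).\tag{25}$$

Hence $\Pi$ has rank three for large $L$. The operator induced by $\mathcal L$ on the quotient $L^2/N$ thus has exactly one eigenvalue $\lambda(L)$ in $\operatorname{Re}\lambda\ge-\gamma$. It is real, algebraically simple, and continuous in $(L,\alpha,\eta)$.

Its sign follows from an exchange-of-stability argument of the Crandall-Rabinowitz type [20]. Fix the phase by $A(0)>0$. We need two facts.

(i) *If $V\in H^2$ and $\mathcal LV+F_\vartheta\dot\vartheta=0$, then $V=\dot L\,\partial_LU$ modulo $N$ and $\dot\vartheta=\dot L\,d\vartheta/dL$ for some number $\dot L$.*

On each of the half-lines $x\le0$ and $x\ge L$, the decaying solutions of the homogeneous equation form a three-dimensional space. It is spanned by translation, phase rotation, and variation of $\zeta_j$. After subtracting a multiple of $U'$, the variation $\dot y$ induced by $V$ therefore satisfies

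$$\dot y(0)=\partial_\zeta Y_1\,\dot\zeta,\qquad\dot y(L)+\dot L\,y'(L)=\partial_\zeta Y_2\,\dot\zeta$$

for some $\dot L$ and some $\dot\zeta=(\dot\zeta_1,\dot\zeta_2,\dot\vartheta)$. Thus $(\dot L,\dot\zeta)$ solves the linearization of (22), and $\dot\zeta=\dot L\,d\zeta/dL$. It follows that $\dot y=\dot L\,\partial_Ly$, which proves (i).

(ii) *$\partial_LU\notin N$.*

Otherwise $\partial_Ly=ty'$ for some constant $t$. The condition $y(0)\in\Sigma_1$ would force $t=0$, while $y(L)\in\Sigma_2$ would force $t=-1$.

Let $\ell$ be the left eigenvector of the quotient operator for $\lambda(L)$. Differentiating $F=0$ along the branch gives

$$\lambda(L)\,\ell(\partial_LU)=-\frac{da}{dL}\,\ell(F_a).\tag{26}$$

If $\lambda=0$, then (i), applied to the eigenvector with $\dot a=0$, gives $da/dL=0$. Conversely, if $da/dL=0$, then by (ii) $\partial_LU$ is a null vector of the quotient operator. In that case $\lambda=0$, and $\ell(\partial_LU)\ne0$ by simplicity. Also $\ell(F_a)\neq0$ there, since otherwise the equation in (i) would have a solution with $\dot a=1$. Consequently

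$$\lambda(L)=-\Lambda\,\frac{da}{dL},\tag{27}$$

where $\Lambda$ is continuous and nowhere zero. Near the zeros of $da/dL$ it is given by $\ell(F_a)/\ell(\partial_LU)$.

The set $L\ge L_0$, $\alpha\in J$, $|\eta|\le\eta_0$ is connected, so the sign of $\Lambda$ can be found at $\eta=0$ and $L\to\infty$. There (16) gives $\omega=q=0$, and $\mathcal L$ splits as in (11). For the block $\mathcal A$, (25) holds without the weight, with $\Pi_j=(R_j',C_j')\,\ell_j$. Here $\ell_j$ is the functional defined by (13), placed at front $j$ and normalized by $\ell_j(R_j',C_j')=1$. We may therefore take

$$\ell=(\ell_1-t\ell_2)\Pi=\ell_1-t\ell_2+O(1/L),\qquad t=\frac{\ell_1(U')}{\ell_2(U')}\to1 .$$

Both $F_a=(R,0)$ and $\partial_LU$ are uniformly bounded and have $L^2$ norm $O(\sqrt L)$, so the error term does not contribute in the limit. Since $d\zeta/dL\to0$, the function $\partial_LU$ tends to $0$ at the left front and to $-(R_2',C_2')$ at the right front. Hence $\ell(\partial_LU)\to1$. By (13), $\ell_j(R_j,0)=\pm2+O(\epsilon)$, so $\ell(F_a)\to4+O(\epsilon)$. Thus $\Lambda>0$ throughout.

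If $da/dL<0$, (27) gives exactly one unstable eigenvalue. If $da/dL>0$, zero is a semisimple eigenvalue whose eigenspace $N$ is the tangent space of the symmetry orbit, and the remaining spectrum lies strictly in the left half-plane. For a semilinear parabolic equation, these conditions imply exponential convergence of nearby solutions to a point of the orbit [15,21]. That result applies here because the nonlinearity is smooth from $H^1$ to $L^2$. This proves (b).

By (7), $e^{\rho L}(a(L)-a_*)$ differs from $B\sin\sigma(L-L_*)$ by a function that tends to zero together with its derivative. Its large zeros are therefore simple, alternate in slope, and have limiting spacing $\pi/\sigma$. By (b), every second zero is a stable pulse. These crossings survive for $a\ne a_*$ as long as $|a-a_*|e^{\rho L}$ is below a fixed small constant. This gives (c).

Finally, the construction of the branch and of (27) used only open conditions:

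- the invertibility of $H_\zeta$;
- the location of the spatial exponents, including the complex pair;
- the nonvanishing of $b$ and $b^*$;
- the multiplicities of the weighted front spectra.

Small changes of any coefficient, real or complex, preserve the two symmetries. They perturb (14) smoothly and the front operators continuously from $H^2$ to $L^2$. All these conditions, and the sign of $\Lambda$, therefore persist. This proves (d) and completes the proof. ∎

The theorem is restricted to weak coupling and weak dispersion. In that regime $\rho/\sigma$ is large, so the stable pulses are very long, and their ranges of existence in $a$ shrink by the small factor $e^{-2\pi\rho/\sigma}$ from one to the next. We do not claim that the sequence is visible at the coefficients used in [4] or in experiments. Equation (15), however, is exact for all $\epsilon$ and $\eta$. Given the velocity, amplitude and wave number of a long pulse, it decides whether the slowest modes on its plateau oscillate. In the original units, the resonance is expected near $\alpha d=v(s-v)$.

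In conclusion, dispersion and the concentration mode do not always contribute separate terms to the interaction of fronts. Because the concentration mode slows the pulse, the wave number acquires a relaxation length that can match the decay length of the concentration. For the sign of the coupling appropriate to binary mixtures, the interaction then alternates between attraction and repulsion at arbitrarily large distances. The model in which two stable forward-drifting pulses were found thus has infinitely many of them at suitable coefficients.

**References**

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] P. Kolodner, Phys. Rev. E **50**, 2731 (1994).

[3] W. Barten, M. Lücke, M. Kamps, and R. Schmitz, Phys. Rev. E **51**, 5662 (1995).

[4] H. Riecke and W.-J. Rappel, Phys. Rev. Lett. **75**, 4035 (1995); arXiv:patt-sol/9505003.

[5] H. Riecke, Phys. Rev. Lett. **68**, 301 (1992).

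[6] O. Thual and S. Fauve, J. Phys. (France) **49**, 1829 (1988).

[7] B. A. Malomed and A. A. Nepomnyashchy, Phys. Rev. A **42**, 6009 (1990); V. Hakim, P. Jakobsen, and Y. Pomeau, Europhys. Lett. **11**, 19 (1990).

[8] P. de Mottoni and M. Schatzman, arXiv:math/9909083.

[9] H. Herrero and H. Riecke, Physica D **85**, 79 (1995); arXiv:patt-sol/9409001.

[10] H. Riecke, Physica D **92**, 69 (1996); arXiv:patt-sol/9502006.

[11] H. Herrero and H. Riecke, arXiv:chao-dyn/9701017; A. Roxin and H. Riecke, arXiv:nlin/0009050.

[12] D. Jung and M. Lücke, Phys. Rev. E **72**, 026307 (2005); arXiv:nlin/0505028.

[13] P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987); J. Knobloch and T. Wagenknecht, Physica D **206**, 82 (2005).

[14] P. Moreno-Spiegelberg *et al.*, arXiv:2203.03287.

[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Chap. 5.

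[16] B. Sandstede and A. Scheel, Nonlinearity **13**, 1465 (2000).

[17] W. van Saarloos and P. C. Hohenberg, Physica D **56**, 303 (1992).

[18] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, Berlin, 1978); K. J. Palmer, J. Differential Equations **55**, 225 (1984).

[19] L. P. Shilnikov, Math. USSR Sb. **3**, 353 (1967); B. Deng, J. Differential Equations **79**, 189 (1989). See also S. Schecter, J. Differential Equations **245**, 392 (2008).

[20] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. **52**, 161 (1973).

[21] J. Prüss, G. Simonett, and R. Zacher, J. Differential Equations **246**, 3902 (2009).
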